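# Re-entrant delocalization in the two-channel 3D Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a clean cubic lattice coupled site by site, with strength $U$, to a cubic lattice with box disorder of width $W$. Simulations on small samples have suggested that each channel localizes once $W$ exceeds a critical value. We prove that the dependence on $W$ is re-entrant. For $C_0\le W\le U^2/C_0$, with $C_0$ an absolute constant, the whole spectrum is exponentially localized. For fixed $U$ and large $W$, energies outside the clean band are localized. Inside that band, the local density of states agrees with the clean one down to a resolution that is stretched-exponentially small in $W$. As a result, most eigenstates there spread over at least $N/W^4$ of the $N$ sites, in samples of up to stretched-exponential size. Whether they remain extended in the infinite lattice is left open.

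## I. Introduction

A random potential can confine a quantum particle through interference alone [1]. In three dimensions one expects a metallic phase at weak disorder and an insulating phase at strong disorder, separated by mobility edges [2]. The insulating side has long been under mathematical control [3,4].

The situation is less clear when channels with different amounts of disorder are coupled. Ladders of this kind were studied in Refs. [5,6], and Lin and Gong [6] found very long localization lengths even when one leg is strongly disordered. On the Bethe lattice, Xie and Müller [7] found that a good metal can survive contact with a strong insulator. Elgart and Sodin [8] showed that strong disorder supported on a sublattice need not localize.

Souza, Almeida, and Mucciolo [9] addressed the 3D problem by coupling an ordered cubic lattice to a disordered one. From participation ratios at linear sizes $8$, $10$, and $12$ they obtained a critical disorder for each channel. At $U=1$ and $W=40$ they reported localization of both channels at all energies. We know of no rigorous result on that phase diagram.

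For a single weakly disordered lattice, progress has recently been rapid. Black, Drogin, and Hernández [10] derived diffusion beyond the kinetic scale. An OpenAI preprint [11] reports an interval of absolutely continuous spectrum. Yang and Yin [12] proved delocalization on tori whose size is polynomial in the inverse disorder strength. These works treat a weak potential with finite moments. They do not cover the two-channel model at large $W$, whose effective potential has no finite mean and scatters strongly at a positive density of sites.

In this work we prove that the model of Ref. [9] has a window of complete localization, and that a further increase of $W$ makes the clean band metallic up to stretched-exponential scales. From Ref. [11], as explained in Ref. [12], we borrow the strategy of trading artificial damping for true disorder while monitoring fourth moments (see also Ref. [10]) and the inverse of the Laplacian defined by the Ward identity. Our treatment of resonant clusters is inspired by the preparation of exceptional regions in Ref. [11]. The new ingredients are a deterministic construction that handles a positive density of such clusters at once, and an analysis of the flow that allows individual scatterers to be strong. No theorem of Refs. [10–12] is used.

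Section II introduces the model. Section III states the results and treats the localized regime. Section IV proves delocalization, and Sec. V concludes.

## II. Model

Let $\Lambda$ be the periodic cubic lattice with $N=L^3$ sites, where $L=\infty$ stands for $\mathbb Z^3$. Distances are measured in the maximum norm. With $A$ the adjacency matrix and unit hopping,

$$
H=\begin{pmatrix}A&U\\U&A+V\end{pmatrix},\tag{1}
$$

where $U>0$ and the $V_x$ are independent and uniform on $[-W/2,W/2]$. The normalized eigenstates $(a_k,b_k)$ have energies $E_k$. The density of states $\rho_0$ of $A$ on $\mathbb Z^3$ is bounded, and it is continuous and positive on the clean band $(-6,6)$.

Put $z=E+i\eta$, $h=A-z$, and $\mathcal G=(H-z)^{-1}$. As in the strong-to-weak correspondence of Ref. [8], it is useful to invert the potential:

$$
\xi_x=-1/V_x,\qquad K=-\tfrac12\big[(h-U)^{-1}+(h+U)^{-1}\big],\qquad G=(K+\xi)^{-1}.\tag{2}
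$$

Eliminating channel 1 gives $\mathcal G^{22}=(V+h-U^2h^{-1})^{-1}=(V-K^{-1})^{-1}$. Together with $(H-z)\mathcal G=1$, this yields

$$
\begin{aligned}
\mathcal G^{22}&=\xi G\xi-\xi,\qquad U\mathcal G^{12}=G\xi-h\mathcal G^{22},\\
U^2\mathcal G^{11}&=(1-h\xi)G(1-\xi h)+h-h\xi h .
\end{aligned}\tag{3}
$$

These identities also hold for complex potentials with $\operatorname{Im}\xi_x\le0$. For bounded $E$ and $0<\eta\le1$, the real symmetric operator $\Gamma=-\operatorname{Im}K=\frac\eta2\sum_\pm|h\pm U|^{-2}$ satisfies

$$
c\eta\le\Gamma\le C\eta(1+K^*K),\qquad \|K\|\le1/\eta.\tag{4}
$$

The upper bound uses that one of $|h\pm U|$ is at least $U$ on each Fourier mode.

## III. Localization properties

Let $\Pi_\lambda$ be the eigenprojections of $H$. We call an energy set $\mathcal J$ *localized* if, for both channel indices $\alpha,\beta$ and uniformly in finite $L$,

$$
\mathbb E\sum_{\lambda\in\mathcal J}|\langle\alpha,x|\Pi_\lambda|\beta,y\rangle|\le Ce^{-c|x-y|}.\tag{5}
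$$

For open $\mathcal J$ this implies pure point spectrum and dynamical localization on $\mathbb Z^3$ [4].

**Theorem 1.** (a) There is an absolute constant $C_0$ such that the whole spectrum is localized whenever $C_0\le W\le U^2/C_0$.

(b) For any $U,\Delta>0$, the set $\{|E|>6+\Delta\}$ is localized for all sufficiently large $W$.

The clean band behaves in the opposite way. Let $\varepsilon=10^{-5}$, a value we have not optimized.

**Theorem 2.** Fix $U>0$ and a compact interval $I\subset(-6,6)$. For all $W\ge W_0(U,I)$, $W^2\le L\le\infty$, $E\in I$, and

$$
\max\{W^3/N,\ e^{-W^\varepsilon/6}\}\le\eta\le W^{-3},
$$

we have

$$
\mathbb P\Big(\big|\operatorname{Im}\mathcal G^{11}_{00}(E+i\eta)-\pi\rho_0(E)\big|>W^{-2\varepsilon}\Big)\le W^{-1/2}.\tag{6}
$$

**Corollary.** Let $W^2\le L<\infty$ and $N_*=\min\{N/W^4,\ e^{W^\varepsilon/6}/W\}$. Let $P_k^{\rm ext}$ be the weight of the $k$th eigenstate on those clean sites where $|a_{k,x}|^2\le1/N_*$. For $W\ge W_0(U,I)$,

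$$
\frac1N\,\mathbb E\sum_{E_k\in I}\big(1-P_k^{\rm ext}\big)\le W^{-\varepsilon}.\tag{7}
$$

The interval $I$ contains of order $N$ states. Thus, after a vanishing fraction of their weight is discarded, most of them have participation ratio at least $N_*$. For $N\simeq e^{W^\varepsilon/6}$, the exponent $\log N_*/\log N$ tends to one as $W\to\infty$. At fixed $U\ge C_0$, the system is therefore completely localized at $W=U$ and delocalizes on these scales at much larger $W$.

*Proof of Theorem 1.* We use the fractional-moment criterion [3,4] in the following form. Let $\mathcal K$ be a real symmetric convolution operator, and let the $\omega_x$ be independent with density at most $\varrho$. Then

$$
\sqrt{8\varrho}\sum_{x\ne0}|\mathcal K_{0x}|^{1/2}e^{c|x|}\le\tfrac12
\ \Longrightarrow\ 
\mathbb E|(\mathcal K+\omega)^{-1}_{xy}|^{1/2}\le2\sqrt{8\varrho}\,e^{-c|x-y|}.
$$

For $|E'|\ge12$, the Neumann series gives $\sum_{x\ne0}|(A-E')^{-1}_{0x}|^{1/2}e^{|x|/10}\le C/|E'|$, with $C$ absolute.

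In case (a) we have $U\ge C_0$. For $|E|\ge U/2$, apply the criterion to $\mathcal G^{22}$, with $\mathcal K=h-U^2h^{-1}$ and $\varrho=1/W$. Its left side is at most $C/\sqrt W$. For $|E|\le U/2$, apply it to $G$. The density of $\xi_x$ is at most $W/4$, so the left side is at most $C\sqrt W/U$. In case (b) the first application works, since $h^{-1}$ decays exponentially.

By Eq. (3), the Cauchy–Schwarz inequality, and $\mathbb E|\xi_x|^{1/2}<\infty$, all cases give

$$
\mathbb E|\mathcal G^{22}_{xy}(E)|^{1/4}\le Ce^{-c|x-y|}\qquad(x\ne y).
$$

The passage to Eq. (5) is standard. Write $\mathcal G^{22}_{xy}=f(E)/(V_y-\Sigma(E))$, with $f$ and $\Sigma$ independent of $V_y$. Let $\nu_\lambda=\langle2,y|\Pi_\lambda|2,y\rangle$. Almost surely $\langle2,x|\Pi_\lambda|2,y\rangle=f(\lambda)\nu_\lambda$, and $\sum_\lambda|f(\lambda)|^2\nu_\lambda\le1$. Spectral averaging over $V_y$ involves only energies with $|\Sigma|\le W/2$, where $|f|\le W|\mathcal G^{22}_{xy}|$. Hence

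$$
\mathbb E\sum_{\lambda\in\mathcal J}|f(\lambda)|^{1/4}\nu_\lambda\le W^{-3/4}\int_{\mathcal J}\mathbb E|\mathcal G^{22}_{xy}|^{1/4}dE,
$$

where $\mathcal J$ may be taken bounded. Hölder's inequality gives Eq. (5) in channel 2. The eigenvalue equation $Ua=-(A+V-\lambda)b$ transfers it to channel 1. ∎

*Proof of the Corollary.* Take $\eta=1/(WN_*)$, and shrink $I$ by $\sqrt\eta$ at each end. For each $x$, integrate

$$
\operatorname{Im}\mathcal G^{11}_{xx}=\sum_k\frac{\eta|a_{k,x}|^2}{(E-E_k)^2+\eta^2}
$$

over the energies at which it lies within $W^{-2\varepsilon}$ of $\pi\rho_0$. By Theorem 2, the expected integral is at least $\pi\int_I\rho_0-CW^{-2\varepsilon}$.

At those energies the sum is bounded, so a term with $|a_{k,x}|^2>W\eta$ has $|E-E_k|\ge c\sqrt W\eta$. Such terms contribute $O(W^{-1/2})$ in total. Terms with $E_k\notin I$ contribute $O(\sqrt\eta)$. Averaging over $x$ gives

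$$
N^{-1}\mathbb E\sum_{E_k\in I}P_k^{\rm ext}\ge\int_I\rho_0-CW^{-2\varepsilon}.
$$

To count the states, delete the channel-2 sites with $|V_x|\le\sqrt W$. By interlacing, this changes the expected count by $O(N/\sqrt W)$. For $|E|\le6$, eliminating the remaining channel-2 sites perturbs $A-E$ by $O(W^{-1/2})$ in norm. Additivity of inertia under Schur complements gives

$$
N^{-1}\mathbb E\#\{E_k\in I\}=\int_I\rho_0+O(W^{-1/2}).
$$

Subtracting proves Eq. (7). ∎

## IV. Delocalization at strong disorder

We now prove Theorem 2. The potential $\xi$ is small at most sites, but it is of order one on a fraction $1/W$ of them. We first replace these resonant sites by weak absorbers. We then restore those that form clusters, and finally restore the isolated ones in random order.

### A. Conventions

Constants $C,c$ depend only on $U$ and $I$, and $W$ is large. If $N>e^{W^\varepsilon}$, compare with the torus of side $L'=\lfloor e^{W^\varepsilon/3}\rfloor$ carrying the same potentials around the origin. By the Combes–Thomas bound [13], $\mathcal G^{11}_{00}$ changes by at most $C\eta^{-2}e^{-c\eta L'}$, which is negligible. We may therefore assume $\log N\le W^\varepsilon$. Set

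$$
s=W^{-\varepsilon},\quad \zeta=s^{30},\quad M=\frac{\pi}{2\zeta},\quad p=\frac{2M}W,
$$

$$
r=W^{0.1},\quad \ell=W^{0.9},\quad \ell_*=W^{1.05}.
$$

Note that $s^{-100}=W^{0.001}$. Partition $\Lambda$ into *cells* with sides in $[\ell/20,\ell/10]$, and separately into *tiles* with sides in $[\ell_*,2\ell_*]$.

An event is *very likely* if it fails with probability at most $e^{-c/s^2}$. This property survives intersections of $N^C$ events. We use two published inequalities.

**(M)** Consider a scalar martingale, or a Hermitian one of dimension at most $N$. If its increments have norm at most $b$ and its conditional variances sum to norm at most $v$, then very likely it stays below $\sqrt v/s+b/s^2$ [14].

**(S)** Let $w$ be a Hermitian $N\times N$ matrix, and let $O$ contain each index independently with probability $p$. For $j\ge2\log N$, the $L^j$ norm of $\|1_Ow1_O\|$ is at most [15]

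$$
C\Big(j\max|w_{xy}|+\sqrt{pj}\max_x\|w_{x\cdot}\|_2+p\|w\|\Big).
$$

### B. The clean lattice

Let $g_\Delta=(A-E-i\Delta)^{-1}$, with kernel $g_\Delta(x)$. Put $\Delta_0=\eta+\pi U^2/W$ and $\Delta_j=2^j\Delta_0$, stopping at the first value that is at least one.

**Lemma 1.** For $\Delta=\Delta_j$ and $k\in[-\pi,\pi]^3$,

$$
\Delta\|g_\Delta\|_2^2=\operatorname{Im}g_\Delta(0)=\pi\rho_0(E)+O(\sqrt\Delta),\qquad |g_\Delta(x)|\le C(1+|x|)^{-1/2},
$$

$$
\sum_x|x|^2|g_\Delta(x)|^2\le C\Delta^{-3},\qquad
\Big|\sum_xe^{ik\cdot x}|g_\Delta(x)|^2\Big|\le C\Delta^{-3/4}|k|^{-1/4}.
$$

*Proof.* Periodization costs at most $L^Ce^{-cL/W}$, so we work on $\mathbb Z^3$. There $g_\Delta=i\int_0^\infty e^{i(E+i\Delta)t}e^{-itA}dt$, and the propagator is, up to a phase, $\prod_iJ_{|x_i|}(2t)$. The first estimate follows from $|J_0(u)|\le C(1+u)^{-1/2}$.

For $n\ge1$ one has $|J_n(u)|\le C|u^2-n^2+\frac14|^{-1/4}$ [16], and $|J_n(u)|\le(e/4)^n$ for $u\le n/2$. Integration gives the second estimate. The third follows from $\|[A,x_i]\|\le2$ and the commutator identity for $g_\Delta$.

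By Parseval's identity, the last sum is bounded by

$$
\iint e^{-\Delta(t+t')}\prod_i\big|J_0(2|te^{ik_i}-t'|)\big|\,dt\,dt'.
$$

Every argument is at least $|t-t'|$, and one is at least $c|k|t$. The product is thus at most $C(1+|t-t'|)^{-5/4}(|k|t)^{-1/4}$, which gives the claim. ∎

Write $g=g_{\Delta_0}$, so that $\|g\|_2^2\asymp W$. Fix a constant $\kappa\ge1$ such that

$$
\sum_{|x|>\kappa W}|g(x)|^2\le\tfrac18\|g\|_2^2,\qquad
\Big|\sum_xe^{ik\cdot x}|g(x)|^2\Big|\le\tfrac18\|g\|_2^2\quad(|k|\ge\kappa/W).\tag{8}
$$

Let $\phi(x)$ equal one for $|x|\le2\kappa W$, vanish for $|x|\ge3\kappa W$, and be linear in $|x|$ in between. Let $\chi$ be the uniform probability on $|x|\le\ell$, and define $w_\Delta$ by

$$
|g_\Delta|^2\,1_{|x|\ge r}=|g_\Delta|^2*\chi+w_\Delta.\tag{9}
$$

Then $\|w_\Delta\|_\infty\le C/r$ and $\|w_\Delta\|_1\le CW$. Since $|1-\hat\chi(k)|\le C(\ell|k|)^{1/4}$, convolution by $w_\Delta$ has norm at most $CW^{0.975}$.

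Finally, set

$$
G_*=U^2g-(A-E),\qquad m=G_*(0,0),\qquad q=\operatorname{Im}m,\qquad \Theta=\sum_j\operatorname{Im}g_{\Delta_j}.
$$

We have $q=\pi U^2\rho_0(E)+O(W^{-1/2})\ge c$ and $|m|\le C$. Also $\Theta\asymp(|A-E|+1/W)^{-1}$ and $\Theta_{00}\le C\log W$.

### C. Absorbers

For $S\subset\Lambda$, let $G_S$ be $G$ with $\xi_x$ replaced by $-i\zeta$ on $S$. Introduce the real map $\Xi_S=\Gamma^{1/2}\oplus\sqrt\zeta\,1_S$. We call its output coordinates *ports*. There is one port for each absorber in $S$, and the others, which come from $\Gamma$, are *sinks*. The Ward identity reads

$$
\operatorname{Im}G_S=G_S^*\Xi_S^T\Xi_SG_S.\tag{10}
$$

Thus $T=\Xi_SG_S\Xi_S^T$ is symmetric, with $\operatorname{Im}T=T^*T$ and $\|T\|\le1$. In particular, $\|1_SG_S1_S\|\le1/\zeta$.

Let $O=\{x:|V_x|\le M\}$, a random set of density $p$. Let $B_0$ consist of the points of $O$ that have another point of $O$ at distance less than $r$.

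**Lemma 2.** The following statements are very likely.

(i) $G_O=G_*+\Theta^{1/2}Y\Theta^{1/2}$ with $\|Y\|\le s^{13}$, and $\zeta\|1_O\Theta^{1/2}\|^2\le C$.

(ii) The density of $O$ in each cell lies in $[p/2,2p]$. Each tile has at most $W^{1.46}$ points of $B_0$.

(iii) For all $j,x,u$, both $\|1_Ow_{\Delta_j}1_O\|$ and $|\sum_{y\in O}w_{\Delta_0}(x-y)\phi(y-u)|$ are at most $W^{-1/50}$.

*Proof.* The potential $\xi^0$ of $G_O$ has independent entries with $|\xi_x^0|\le\zeta$, mean $-i\gamma$ where $\gamma=\pi/W$, and second moment at most $2\gamma\zeta$. Apply (M) to the real and imaginary parts of $Z=\Theta^{1/2}(\xi^0+i\gamma)\Theta^{1/2}$, with $b,v\le\zeta/s$. This gives $\|Z\|\le Cs^{13.5}$.

Direct substitution shows that

$$
\bar G=(K-i\gamma)^{-1}=\frac{U^2-h^2}{h-i\gamma U^2+i\gamma h^2}=G_*+O(1/W)
$$

in norm. Hence $\mathcal B=\bar G\Theta^{-1}$ is bounded. Part (i) follows from

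$$
G_O=\Theta^{1/2}(1+\mathcal BZ)^{-1}\mathcal B\,\Theta^{1/2},\qquad \Theta^{1/2}\zeta1_O\Theta^{1/2}=\gamma\Theta-\operatorname{Im}Z.
$$

Part (ii) is Chernoff's bound. For $B_0$, split a tile into $O(r^3)$ families of independent indicators. Their total mean is at most $Cp^2r^3\ell_*^3\le CM^2W^{1.45}$.

The first bound in (iii) follows from (S), with moment order $s^{-2}$, and Markov's inequality. The sum in the second has mean $O(p\ell+pr^3)$, and (M) applies with $b=C/r$ and $v=CM/r$. ∎

We work on this event from now on. By (i),

$$
\|G_O\|\le CW,\qquad |(G_O-G_*)_{xy}|\le s^{12},\qquad \zeta\sum_{y\in O}|(G_O-G_*)_{xy}|^2\le Cs^{25}.\tag{11}
$$

### D. Resonant clusters

A cluster can support a very sharp resonance. We enlarge $B_0$ until no such resonance can disturb the remaining absorbers.

**Lemma 3.** There is a set $B$ with $B_0\subset B\subset O$, determined by $O$ and the potentials outside $O$, that has at most $2W^{1.5}$ points per tile. With $S_0=O\setminus B$, for any real potentials on $B$ and all $x,y\in S_0$,

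$$
|G_{S_0}(x,y)-m\delta_{xy}|\le s^{10},\tag{12}
$$

$$
\zeta\sum_{y\in S_0}|(G_{S_0}-G_*)_{xy}|^2+\zeta\sum_{y\in B}|G_*(x,y)|^2\le Cs^{20}.\tag{13}
$$

*Proof.* For $x\in O\setminus B$, define

$$
\lambda_x(B)=\max_{\sigma\in\mathbb C^B}\frac{|(G_O\sigma)_x|^2}{\|\Xi_{O\setminus B}G_O\sigma\|^2}.
$$

This compares the intensity that sources on $B$ produce at $x$ with the flux they deliver outside $B$. Starting from $B_0$, add sites with $\lambda_x>s^{20}$ one at a time, by a fixed rule, until none remains.

Suppose that a tile $Q$ receives $n=\lfloor W^{1.5}\rfloor$ added sites $x_1,\dots,x_n$. Stop at the first moment this happens for any tile, and let $B$ be the current set. We derive a contradiction.

*Weighted resolvent.* Put $\varphi_x=e^{-\operatorname{dist}(x,Q)/\ell_*}$ and $G^\varphi=\varphi G_O\varphi^{-1}$. Let $\mathcal G$ here be the two-channel resolvent with potential $V^0=-1/\xi^0$. Equation (3) gives $\|\mathcal G\|\le CW$ and $G_O=V^0\mathcal G^{22}V^0-V^0$, as well as

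$$
\mathcal G^{22}V^0=1-\xi^0G_O,\qquad U\mathcal G^{12}V^0=-G_O-h(1-\xi^0G_O).
$$

Multiplied on the right by $\Theta^{-1/2}$, both expressions have norm at most $C\sqrt W$. Conjugation by $\varphi$ changes the Hamiltonian by $O(1/\ell_*)$, and hence changes $\mathcal G$ by $\mathcal G\,O(1/\ell_*)\,\mathcal G$. Therefore

$$
G^\varphi=G_O+\Theta^{1/2}\,O(W/\ell_*)\,\Theta^{1/2}.\tag{14}
$$

*Each addition lowers a determinant.* Let $\tilde G=G^\varphi-m$. For $1\le j\le n+1$, define positive forms on $\mathbb C^B$ by

$$
\mathcal Q_j(\tau)=\zeta\sum_{y\in(O\setminus B)\cup\{x_j,\dots,x_n\}}|(\tilde G\tau)_y|^2+\eta^4\|\varphi^{-1}\tau\|^2 .
$$

Let $\sigma$ be a maximizer when $x_j$ was added, and let $\tau=\varphi\sigma$. Off the support of $\sigma$ we have $\tilde G\tau=\varphi G_O\sigma$. By Eq. (4), $\|\Gamma^{1/2}G_O\sigma\|^2\ge\eta^4\|\sigma\|^2$. So $\mathcal Q_j(\tau)$ is at most the denominator of $\lambda_{x_j}$, while $|(\tilde G\tau)_{x_j}|^2$ equals its numerator. It follows that $\det\mathcal Q_{j+1}\le(1-\zeta s^{20})\det\mathcal Q_j$, and

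$$
n\zeta s^{20}\le\log\frac{\det\mathcal Q_1}{\det\mathcal Q_{n+1}}.\tag{15}
$$

*The total decrease is small.* Let $Q'$ and $Q''$ be the neighborhoods of $Q$ of radii $\ell_*/s^2$ and $2\ell_*/s^2$. The set $D=(B\setminus B_0)\cap Q''$ has at most $Cs^{-6}n$ points, mutually at distance at least $r$. Equation (9) and Lemma 2(iii) give

$$
\sum_{x\ne y\in D}|g_{\Delta_j}(x-y)|^2\le\big(W^{-1/50}+CWn/\ell^3\big)|D|\le2W^{-1/50}|D|.
$$

Up to logarithms, this bounds the squared Hilbert–Schmidt norms of $G_*-m$ and $\Theta-\Theta_{00}$ restricted to $D$. Discard their large singular values and the coordinates in $B_0$. We obtain a subspace $\mathcal S\subset\mathbb C^{B\cap Q''}$, of codimension at most $W^{-1/60}n$, on which

$$
\|\Theta^{1/2}\tau\|^2\le\|\tau\|^2/s,\qquad |\langle\tau',(G_*-m)\tau\rangle|\le s^{12}\|\tau\|\|\tau'\|.
$$

By Lemma 2(i) and Eq. (14), the second bound also holds for $G_O$ and $G^\varphi$, with $3s^{12}$ in place of $s^{12}$.

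Split $\tau\in\mathbb C^B$ into $\tau_1=1_{Q'}\tau$ and a remainder $\tau_2$. Since $\log(1/\eta)\le1/s$, we have $\|\tau_2\|^2\le e^{-1/s^2}\mathcal Q_{n+1}(\tau)$. Require that both $\tau_1$ and the restriction of $\tilde G\tau_1$ to $B\cap Q''$ lie in $\mathcal S$. This imposes at most $2W^{-1/60}n$ linear conditions, and it ensures

$$
\|1_{B\cap Q''}\tilde G\tau_1\|\le3s^{12}\|\tau_1\|.
$$

Outside $Q''$, the weights bound the norm of $G^\varphi\tau_1$ by $CWe^{-1/s^2}\|\tau_1\|$. Thus $\zeta\|1_BG^\varphi\tau_1\|^2\le C\zeta\|\tau_1\|^2$.

On the other hand, Eqs. (4) and (10), with $KG_O=1-\xi^0G_O$, give

$$
\zeta\|1_OG_O\tau_1\|^2\ge(q-3s^{12}-C\eta W^2)\|\tau_1\|^2 .
$$

By Eq. (14) and Lemma 2(i), the same holds for $G^\varphi$ with constant $q/2$. Consequently $\|\tau_1\|^2\le C\mathcal Q_{n+1}(\tau)$, and

$$
(\mathcal Q_1-\mathcal Q_{n+1})(\tau)\le C\zeta s^{24}\mathcal Q_{n+1}(\tau)
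$$

on our subspace. The form $\mathcal Q_1-\mathcal Q_{n+1}$ has rank at most $n$ and is everywhere at most $\eta^{-5}\mathcal Q_{n+1}$. By the min-max principle, the right side of Eq. (15) is at most $Cn\zeta s^{24}+CW^{-1/60}n/s$. This contradicts Eq. (15), so the tile bound holds.

*Restoring the potentials on $B$.* Let $\Psi=\Xi_{S_0}G_O1_B$, and let $\Pi$ project orthogonally onto its range. Then $\|\Pi e_x\|^2=\zeta\lambda_x\le\zeta s^{20}$ for $x\in S_0$. The matrix

$$
\mathcal Y=\Xi_{S_0}(G_{S_0}-G_O)\Xi_{S_0}^T
$$

has norm at most $2$. By the resolvent identity it has the form $\Psi\mathcal T\Psi^T$, so $\mathcal Y=\Pi\mathcal Y\Pi^T$. Hence

$$
|(G_{S_0}-G_O)_{xy}|\le2s^{20},\qquad \zeta\sum_{y\in S_0}|(G_{S_0}-G_O)_{xy}|^2\le4s^{20}.
$$

Testing $\lambda_x$ with $\sigma_y=\overline{G_O(x,y)}$, and using $\|1_OG_O1_O\|\le1/\zeta$, gives $\zeta\sum_{y\in B}|G_O(x,y)|^2\le s^{20}$. Equation (11) and the decay in Lemma 1 now give Eqs. (12) and (13). ∎

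### E. The network of absorbers

For a set $S$ of absorbers, define matrices on $S$ by

$$
F_{xy}=\zeta|G_S(x,y)|^2,\qquad \mathcal L=\operatorname{diag}\big(\operatorname{Im}G_S(x,x)\big)-F,\qquad X_S=\mathcal L^{-1}.
$$

Extend real functions $f$ on $S$ by zero to the sinks. Equation (10) shows that

$$
\begin{aligned}
\mathcal E(f):=\langle f,\mathcal Lf\rangle
&=\frac1\zeta\Big[\sum_\alpha\operatorname{Im}T_{\alpha\alpha}f_\alpha^2-\sum_{\alpha,\beta}|T_{\alpha\beta}|^2f_\alpha f_\beta\Big]\\
&=\frac1{2\zeta}\sum_{\alpha,\beta}|T_{\alpha\beta}|^2(f_\alpha-f_\beta)^2 .
\end{aligned}\tag{16}
$$

This is the energy of a resistor network. The last two expressions agree for any function on the ports, and they are unchanged by adding a constant at all ports. We abbreviate $\langle\sigma,X_S\sigma\rangle$ to $X_S(\sigma)$.

**Lemma 4.** For every real $\sigma$ on $S_0$,

$$
X_{S_0}(\sigma)\le(q^{-1}+Cs^{10})\|\sigma\|_2^2+W^{-1}\|\sigma\|_1^2 .\tag{17}
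$$

*Proof.* Each cell contains points of $S_0$ at density between $p/4$ and $2p$. Write $F=\bar F+\mathcal N$, where $\bar F_{xy}=\zeta U^4(|g|^2*\chi)(x-y)$. By Eqs. (9) and (13), $\mathcal N$ differs from $\zeta U^4w_{\Delta_0}$ by a symmetric matrix with absolute row sums at most $Cs^{10}$. Moreover, $\zeta\sum_{y\in B}|w_{\Delta_0}(x-y)|\le Cs^{20}$ for $x\in S_0$. With $\phi^u=\phi(\cdot-u)$, Lemma 2(iii) therefore gives

$$
\|\mathcal N\|\le Cs^{10},\qquad \|\mathcal N\phi^u\|_\infty\le Cs^{10}.\tag{18}
$$

Multiply each conductance $F_{xy}$ by $\sum_u\phi_x^u\phi_y^u/\|\phi\|_1\le1$. This lowers the energy. For fixed $u$, the contribution of $\mathcal N$ is

$$
\sum_x\phi^u_x(\mathcal N\phi^u)_xf_x^2-\langle\phi^uf,\mathcal N\phi^uf\rangle,
$$

which is invariant under adding a constant to $f$. Subtract the mean of $f$ on the support of $\phi^u$, and use Eq. (18). With $\mathcal D_J(f)=\sum_{x,y\in S_0}J(x-y)(f_x-f_y)^2$, we obtain

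$$
\mathcal E(f)\ge c\zeta\,\mathcal D_{J_1}(f)-\frac{Cs^{10}}{pW^3}\,\mathcal D_{J_2}(f),\tag{19}
$$

where $J_1=(|g|^2*\chi)1_{|x|\le2\kappa W}$ and $J_2=1_{|x|\le6\kappa W}$.

For $u\in\Lambda$, let $\tilde f(u)$ and $v(u)$ be the mean and variance of $f$ over the points of $S_0$ in the cell of $u$. With the unitary Fourier transform, set

$$
\mathcal H(f)=\sum_uv(u)+\sum_k\min(1,W^2|k|^2)\,|\hat{\tilde f}(k)|^2 .
$$

Let $\chi'$ be uniform on $|x|\le\ell/2$, and put

$$
J_1'=(|g|^21_{|x|\le\kappa W})*\chi',\qquad J_2'=1_{|x|\le7\kappa W}.
$$

If $x,y$ lie in the cells of $u,u'$, respectively, then $J_1(x-y)\ge cJ_1'(u-u')$ and $J_2(x-y)\le J_2'(u-u')$. The average of $(f_x-f_y)^2$ over such $x,y$ is $v(u)+v(u')+(\tilde f(u)-\tilde f(u'))^2$.

By Eq. (8), $\sum_xJ_1'(x)(1-\cos k\cdot x)\ge cW$ for $|k|\ge\kappa/W$. The inequality $1-\cos j\theta\le j^2(1-\cos\theta)$ extends this to the lower bound $cW\min(1,W^2|k|^2)$ for all $k$. Thus $\mathcal D_{J_1}\ge cp^2W\mathcal H$, while $\mathcal D_{J_2}\le Cp^2W^3\mathcal H$. Since $\zeta pW=\pi$, Eq. (19) gives $\mathcal E\ge cp\mathcal H$. The sinks also give $\mathcal E(f)\ge c\eta\|f\|_2^2$, by Eqs. (4) and (12).

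Spread $\sigma$ uniformly over each cell to obtain $\tilde\sigma$. Then

$$
\langle\sigma,f\rangle=\langle\sigma,f-\tilde f\rangle+\langle\tilde\sigma,\tilde f\rangle_\Lambda,\qquad
\|\tilde\sigma\|_2^2\le2p\|\sigma\|_2^2,\qquad |\hat{\tilde\sigma}(k)|^2\le\|\sigma\|_1^2/N.
$$

Treat separately the modes $|k|\ge1/W$, $0<|k|<1/W$, and $k=0$. In three dimensions, $N^{-1}\sum_{0<|k|<1/W}|k|^{-2}\le C/W$. We find

$$
X_{S_0}(\sigma)=\sup_f\frac{\langle\sigma,f\rangle^2}{\mathcal E(f)}
\le C\|\sigma\|_2^2+C\Big(\frac1{pW^3}+\frac1{p\eta N}\Big)\|\sigma\|_1^2 .\tag{20}
$$

The last coefficient is $O(W^{-2})$.

To sharpen the first coefficient, write $\mathcal L=d-F$, where $d=q+O(s^{10})$ is diagonal. Then

$$
X=d^{-1}+d^{-1}Fd^{-1}+d^{-1}FXFd^{-1}.
$$

Both $F$ and $\bar F$ have bounded row sums, and $\bar F_{xy}\le C/(p\ell^3)\le W^{-1.7}$. Hence $\|F\sigma\|_2\le Cs^{10}\|\sigma\|_2+CW^{-0.85}\|\sigma\|_1$. Use Eq. (18) in the second term and Eq. (20) in the third. This proves Eq. (17). ∎

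### F. Removing the absorbers

Given everything revealed so far, the $V_x$ on $S_0$ are independent and uniform on $[-M,M]$. Starting from $S=S_0$, choose $y\in S$ uniformly, restore its true potential, and repeat until one absorber remains. Abbreviate $G_S$ to $G$ in this subsection, and put

$$
\delta_x=\zeta\sum_{x'\in S\setminus\{x\}}|G_{xx'}|^4 .
$$

**Lemma 5.** Very likely, the following bounds hold at every step, for all $x,x'\in S$ and all real $\sigma$ supported on $S$:

$$
|G_{xx'}-m\delta_{xx'}|\le s^7,\qquad \delta_x\le s^{18},\qquad X_S(\sigma)\le(1+s)X_{S_0}(\sigma).\tag{21}
$$

*Proof.* The bounds hold initially, with $\delta_x\le Cs^{20}$. Stop all processes after the first violating step, and stop following an index once it is removed. Up to that step we may use Eq. (21). The sum of $1/|S|$ over all steps is at most $2/s$.

Restoring $y$ changes $G_{xx'}$ by $-tG_{xy}G_{yx'}$, where

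$$
t=\frac{\xi_y+i\zeta}{1+(\xi_y+i\zeta)G_{yy}}
=\frac1{1+i\zeta G_{yy}}\Big[i\zeta-\frac{1-i\zeta m'}{V_y-m'}\Big],\qquad
m'=\frac{G_{yy}}{1+i\zeta G_{yy}} .
$$

Here $|m'|\le C$ and $\operatorname{Im}m'\ge c$. Our choice of $M$ gives $\mathbb E(V_y-m')^{-1}=i\zeta+O(\zeta^2)$, so the absorber approximates the coherent potential [17]. Conditionally on $y$ and the past,

$$
|t|\le C,\qquad |\mathbb Et|\le C\zeta^2,\qquad \mathbb E|t|^2\le C\zeta .\tag{22}
$$

*Entries.* Equation (10) gives $\zeta\sum_{y\in S}|G_{xy}|^2\le C$. An increment of $G_{xx'}$ therefore has size at most $Cs^{14}$, mean at most $C\zeta/|S|$, and variance at most $Cs^{18}/|S|$. By (M), each entry moves by at most $Cs^{7.5}$. This preserves the first bound.

*Fourth moments.* Let $\bar q=q+s^7$. Since $0<\mathcal L\le\bar q-F$, we have $X_S\ge\bar q^{-1}+\bar q^{-2}F$. Equations (17) and (21) then imply

$$
\langle\sigma,F\sigma\rangle\le Cs\|\sigma\|_2^2+CW^{-1}\|\sigma\|_1^2 .\tag{23}
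$$

Use $|u+v|^4\le|u|^4+4|u|^2\operatorname{Re}(\bar uv)+8|u|^2|v|^2+3|v|^4$. With $\sigma_{x'}=|G_{xx'}|^21_{x'\ne x}$, the increment of $\delta_x$ is at most

$$
-\zeta\sigma_y^2-4\operatorname{Re}(tG_{xy}\psi_y)+8|t|^2\sigma_y(F\sigma)_y^{\circ}+3|t|^4\sigma_y^2\delta_y .\tag{24}
$$

Here $\psi_y=\zeta\sum_{x'\ne y}\sigma_{x'}\bar G_{xx'}G_{x'y}$, with the bar denoting complex conjugation, and the circle means that the diagonal of $F$ is omitted.

Hölder's inequality gives $|\psi_y|\le s^{18}$ and $(F\sigma)_y^\circ\le s^{18}$. From $\|\zeta G_{SS}\|\le1$ we get $\sum_y|\psi_y|^2\le Cs^{32}/\zeta$. The four terms in Eq. (24), averaged and multiplied by $|S|$, are therefore bounded above by

$$
-\delta_x,\qquad C\zeta s^{16},\qquad C\zeta\langle\sigma,F\sigma\rangle\le Cs^{19},\qquad Cs^{36}.
$$

The third bound uses Eq. (23), with $\zeta\|\sigma\|_2^2=\delta_x$ and $\|\sigma\|_1\le C/\zeta$.

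Expression (24) has size at most $Cs^{25}$ and variance at most $Cs^{46}/|S|$. By (M), its martingale part stays below $Cs^{21.5}$. Its mean is negative whenever $\delta_x\ge s^{18}/2$. Summing from the last time that $\delta_x$ was below $s^{18}/2$ shows that it cannot reach $s^{18}$.

*The network.* On the ports other than $y$, the update is $T\mapsto T-tvv^T$, where $v=\Xi_SGe_y$. Define

$$
\operatorname{Var}_y(f)=\min_{f_*}\sum_{\alpha\ne y}|v_\alpha|^2(f_\alpha-f_*)^2 ,
$$

and let $f^\circ=f-f_*$ at the minimizer. Let $\hat{\mathcal L}$ be the Schur complement of $\mathcal L$ that eliminates $y$. Its energy $\hat{\mathcal E}(f)$ is obtained by setting $f_y=f_*$, and its inverse $\hat X$ is the restriction of $X_S$.

Insert $f^\circ$ into the first line of Eq. (16), before and after the update. The term proportional to $|t|^2$ vanishes, because $\sum_\alpha|v_\alpha|^2f^\circ_\alpha=0$. So the new Laplacian is exactly $\hat{\mathcal L}+\mathcal M$, where

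$$
\langle f,\mathcal Mf\rangle=\frac1\zeta\operatorname{Re}\,t\Big[i\sum_\alpha v_\alpha^2(f^\circ_\alpha)^2+2\sum_{\alpha,\beta}\bar T_{\alpha\beta}v_\alpha v_\beta f^\circ_\alpha f^\circ_\beta\Big].
$$

Since $\|T\|\le1$,

$$
|\langle f,\mathcal Mf'\rangle|\le\frac{3|t|}\zeta\sqrt{\operatorname{Var}_y(f)\operatorname{Var}_y(f')}.\tag{25}
$$

The average over $V_y$ obeys the same bound with $|\mathbb Et|$ in place of $|t|$.

We also have

$$
\sum_y\operatorname{Var}_y(f)\le2\mathcal E(f),\qquad \operatorname{Var}_y(f)\le C\zeta s^{14}\hat{\mathcal E}(f).\tag{26}
$$

For the first inequality, use $f_y$ as a trial value of $f_*$. For the second, use zero, and let $\omega$ be the diagonal matrix with entries $F_{xy}$, $x\ne y$. Equations (17) and (21) give

$$
\|\omega^{1/2}\hat X\omega^{1/2}\|\le C\max_x\omega_x+CW^{-1}\sum_x\omega_x\le C\zeta s^{14}.
$$

Let $X'$ be the new inverse. By Eqs. (25) and (26), $X'\le2\hat X$. For $\sigma,\sigma'$ on $S$, put $f=X_S\sigma$ and $f'=X_S\sigma'$, and define

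$$
\mathcal Z(\sigma,\sigma')=-\langle f,\mathcal Mf'\rangle+\langle\mathcal Mf,X'\mathcal Mf'\rangle .
$$

On vectors vanishing at $y$, this is precisely the change of $X_S$. Its second term is bounded by $Cs^{14}|t|^2\zeta^{-1}\sqrt{\operatorname{Var}_y(f)\operatorname{Var}_y(f')}$.

Equip $\mathbb R^{S_0}$ with the inner product given by $X_{S_0}$. Extend $\mathcal Z$ to this fixed space by orthogonally projecting both arguments onto the vectors supported on $S$, and call the resulting self-adjoint operator $Z$. Equations (22), (25), and (26), together with $\mathcal E(X_S\sigma)\le2X_{S_0}(\sigma)$, give

$$
\|Z\|\le Cs^{14},\qquad \|\mathbb EZ\|\le\frac{Cs^{14}}{|S|},\qquad \|\mathbb EZ^2\|\le\frac{Cs^{14}}{|S|}.
$$

By (M), all partial sums of these operators have norm at most $Cs^{5.5}<s$. On vectors supported on the current set, these sums represent $X_S-X_{S_0}$. This preserves the third bound, so very likely no violation occurs. ∎

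### G. End of the proof

Call $x$ *bad* if $|G_{\{x\}}(x,x)-m|>s^7$. This event does not depend on $V_x$.

The last absorber in Lemma 5 is uniform on $S_0$ and independent of the potentials there. The expected fraction of bad sites in $S_0$ is thus at most $e^{-c/s^2}$. Since $|B|\le2NW^{1.5}/\ell_*^3$, translation invariance gives

$$
pN\,\mathbb P(0\text{ is bad})=\mathbb E\#\{x\in O:x\text{ is bad}\}\le3NW^{-1.65}.
$$

Also $\mathbb P(|\xi_x|>\zeta)\le W^{-0.6}$. With probability at least $1-W^{-1/2}$, the origin and its six neighbors therefore have $|\xi_x|\le\zeta$ and are not bad. At these sites the true resolvent satisfies

$$
G_{xx}=\big[G_{\{x\}}(x,x)^{-1}+i\zeta+\xi_x\big]^{-1}=m+O(s^7).
$$

Finally,

$$
U\mathcal G|1,0\rangle=|2,0\rangle-\mathcal G(h+V)|2,0\rangle,
$$

and Eq. (3) gives $\eta\|\mathcal G|2,x\rangle\|^2=\xi_x^2\operatorname{Im}G_{xx}$. Taking norms, we obtain

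$$
U\sqrt{\operatorname{Im}\mathcal G^{11}_{00}}=\sqrt{\operatorname{Im}G_{00}}+O(\sqrt\eta+\zeta).
$$

Hence $\operatorname{Im}\mathcal G^{11}_{00}=\pi\rho_0(E)+O(s^7)$, which proves Theorem 2. ∎

## V. Conclusions

We have shown that localization in the two-channel model is re-entrant in the disorder strength. The whole spectrum is localized for $1\ll W\ll U^2$. As $W\to\infty$ at fixed $U$, localization holds outside the clean band, while most states inside it move onto the clean lattice and occupy a volume at least stretched-exponential in $W$ whenever the sample allows. The two regimes reflect the reciprocal potentials $V$ and $-1/V$ in Eq. (2). In particular, a finite-size localization threshold such as that of Ref. [9] cannot persist to large $W$ on any polynomial length scale.

Two limitations remain. The threshold $W_0$ is very large, so the theorem makes no prediction at the specific values simulated in Ref. [9]. We also do not prove absolutely continuous spectrum. On scales beyond $e^{W^\varepsilon}$ our concentration estimates may fail in rare regions, and controlling those regions would require a multiscale construction like that of Ref. [11]. We expect that the clean band does stay metallic in the infinite lattice.
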